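\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\op{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Maps that preserve a quantum angle in one direction]{Maps between spaces of quantum pure states that preserve a fixed quantum angle in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ and $K$ be complex Hilbert spaces and let $0<\alpha<\frac{\pi}{2}$. Geh\'er and Mori completed the proof that, if $\dim H\geq3$, then every bijection of the projective space $P(H)$ which preserves the quantum angle $\alpha$ in both directions is a Wigner symmetry. We study arbitrary maps $\phi\colon P(H)\to P(K)$ which preserve $\alpha$ in one direction, where $\dim H$ is infinite or large in terms of $\alpha$. We prove that $\phi$ is induced by a linear or conjugate-linear isometry as soon as its range contains more than $1/\cos^2\alpha$ mutually orthogonal lines; if $\alpha<\frac{\pi}{3}$, then two lines suffice. In particular, every surjective self-map of this kind is a Wigner symmetry. If $\dim H=n$ is finite and $\dim K\leq(1-o(1))n^2$, then no assumption on the range is needed. This bound is asymptotically sharp, as there is a counterexample with $\dim K=n^2$.
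\end{abstract}

\maketitle

\section{Introduction}

Let $H$ and $K$ be complex Hilbert spaces. The line spanned by a non-zero vector $v$ is denoted by $[v]$. The lines of $H$ represent the pure states of a quantum system and form the \emph{projective space} $P(H)$, which is metrised by the \emph{quantum angle}
$$
\measuredangle([u],[v])=\arccos|\ip uv|\qquad(\|u\|=\|v\|=1).
$$
We call a map $\phi\colon P(H)\to P(K)$ \emph{standard} if $\phi([v])=[Uv]$ for some linear or conjugate-linear isometry $U\colon H\to K$. A standard bijection of $P(H)$ is a \emph{Wigner symmetry}. We shall use Wigner's theorem in the following non-bijective form.

\begin{theorem}[Wigner, see \cite{R}]\label{thm:W}
Every map $P(H)\to P(K)$ that preserves all quantum angles is standard.
\end{theorem}

Uhlhorn \cite{U} discovered that for bijections in dimension at least three, it is enough to preserve orthogonality in both directions. Li, Plevnik and \v{S}emrl \cite{LPS} began the study of other angles. In complex spaces Geh\'er \cite{G} settled the angles up to $\frac{\pi}{4}$, and Geh\'er and Mori \cite{GM} the remaining ones.

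\begin{theorem}[Geh\'er, \cite{G}; Geh\'er--Mori, \cite{GM}]\label{thm:GM}
Let $\dim H\geq3$ and $0<\alpha<\frac{\pi}{2}$. Every bijection of $P(H)$ that preserves the angle $\alpha$ in both directions is a Wigner symmetry.
\end{theorem}

The proof in \cite{GM} recognises certain circles in terms of the angle $\alpha$ and transports them by the map. This relies on bijectivity and on both directions of the hypothesis. Here we ask what remains without these assumptions.

\begin{problem}\label{prob}
Say that $\phi\colon P(H)\to P(K)$ \emph{preserves $\alpha$} if
$$
\measuredangle([u],[v])=\alpha\;\Longrightarrow\;\measuredangle(\phi([u]),\phi([v]))=\alpha\qquad([u],[v]\in P(H)).
$$
Which conditions on the range of $\phi$, or on the dimension of $K$, force such a map to be standard?
\end{problem}

For $\alpha=\frac{\pi}{2}$ and $K=H$, no condition is needed if $3\leq\dim H<\infty$, by results of Pankov--Vetterlein \cite{PV} and \v{S}emrl \cite{S}. In a separable infinite-dimensional space it suffices that one maximal orthogonal system is mapped onto another \cite{S}. For $\alpha<\frac{\pi}{6}$ in finite dimensions, a theorem of Mainkar and Schmidt \cite{MaS} replaces bijectivity in Theorem \ref{thm:GM} by surjectivity or continuity, but keeps both directions.

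From now on we fix $0<\alpha<\frac{\pi}{2}$ and put $a:=\cos\alpha$. Two examples limit the possible answers to Problem \ref{prob}.

\begin{example}\label{ex:1}
For a unit vector $x\in H$, $\dim H\geq2$, let
$$
f(x)=(1+a)^{-1/2}\big(\sqrt a,\;x\otimes\bar x\big)\in\C\oplus(H\otimes\overline H).
$$
Then $\ip{f(x)}{f(y)}=(a+|\ip xy|^2)/(1+a)$. So $[x]\mapsto[f(x)]$ is a non-standard continuous injection that preserves $\alpha$, even in both directions. If $\dim H=\infty$, then the target is isomorphic to $H$. If $\dim H=n$, then the vectors $f(x)$ span a space of dimension $n^2$, since $f(x)$ depends linearly on $x\otimes\bar x$.
\end{example}

\begin{example}\label{ex:2}
We adapt a classical colouring construction, see \cite{BQ,MaS}. Let $H$ be separable, $\dim H\geq2$, and let $M$ be a positive integer with $Ma\leq1$. Split $P(H)$ into countably many sets $B_1,B_2,\dots$ of diameter less than $\alpha$, with $B_1$ infinite. Take orthonormal vectors $e_0,e_2,e_3,\dots$ and, orthogonal to them, vectors $h_1,\dots,h_M$ with $\ip{h_i}{h_j}=\delta_{ij}-a$. Map $B_j$ to $[\sqrt a\,e_0+\sqrt{1-a}\,e_j]$ for $j\geq2$, and map $B_1$ onto the set of lines $[\sqrt a\,e_0+h_i]$. This non-standard map preserves $\alpha$ and has $M$ mutually orthogonal values.
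\end{example}

Our first main result shows that a sufficiently large finite number of orthogonal values does force the map to be standard.

\begin{theorem}\label{thm:A}
Let $0<\alpha<\frac{\pi}{2}$, and let $M$ be a positive integer with
\begin{equation}\label{eq:M}
M\cos\alpha>\lfloor\sqrt M\rfloor.
\end{equation}
There is an integer $n_0=n_0(\alpha,M)$ with the following property. Assume that $\dim H\geq n_0$ (possibly infinite), that $K$ is arbitrary, and that $\phi\colon P(H)\to P(K)$ preserves $\alpha$.
\begin{itemize}
\item[(i)] If the range of $\phi$ contains $M$ mutually orthogonal lines, then $\phi$ is standard.
\item[(ii)] If $K=H$ and $\phi$ is surjective, or merely has dense range, then $\phi$ is a Wigner symmetry.
\end{itemize}
\end{theorem}

Condition \eqref{eq:M} holds for every $M>1/\cos^2\alpha$. It holds for $M=2$ if $\cos\alpha>\frac12$, and for $M=3$ if $\cos\alpha>\frac13$. By Example \ref{ex:2}, the theorem therefore gives the least possible $M$ whenever $\cos\alpha>\frac13$. Both assertions fail for $\alpha=\frac{\pi}{2}$, as we show at the end of the paper.

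Our second main result says that the dimension in Example \ref{ex:1} is asymptotically the smallest possible.

\begin{theorem}\label{thm:B}
Let $0<\alpha<\frac{\pi}{2}$, and let $n$ be sufficiently large in terms of $\alpha$. If
$$
\dim H=n\qquad\text{and}\qquad\dim K\leq n^2-n^{2-1/300},
$$
then every map $\phi\colon P(H)\to P(K)$ that preserves $\alpha$ is standard.
\end{theorem}

Neither theorem assumes injectivity, continuity or measurability. On the other hand, they do not cover the small dimensions included in Theorem \ref{thm:GM}, and our lower bounds on $\dim H$ are not explicit.

The proofs run as follows. After two auxiliary lemmas, we show in Section \ref{sec:3} that a map which preserves $\alpha$ exactly and all other angles approximately is standard. Regular simplices are the main tool there, as in the Beckman--Quarles theorem \cite{BQ}. In Section \ref{sec:4} we take weak limits of the images of large simplices. This produces a map $\Phi$ which is either an isometry or strictly decreases every non-zero angle. Orthogonal values exclude the second case through Bessel's inequality, a step which resembles an argument of Mori and \v{S}emrl \cite{MoS} for nonexpansive maps. In Section \ref{sec:5} we show that a non-standard map with $\dim K\leq n^2$ is close to a quadratic polynomial on a large finite set, and in Section \ref{sec:6} we estimate the rank of this polynomial. Our use of positive kernels and Fourier expansions is in the tradition of Schoenberg \cite{Sch} and Delsarte \cite{D}.

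\section{Some auxiliary results}\label{sec:2}

Two unit vectors $x,y$ are called \emph{adjacent} if $|\ip xy|=a$. We write $P_x$ for the projection onto $[x]$, and equip spaces of operators with the Hilbert--Schmidt inner product. The first lemma uses the rank reduction familiar from semidefinite programming \cite{P}.

\begin{lemma}\label{lem:flat}
For any unit vectors $y_1,\dots,y_M$ there is a vector $v$ in their span such that
$$
\|v\|\leq1,\qquad\max_j|\ip v{y_j}|^2\leq\frac{\lfloor\sqrt M\rfloor}{M},\qquad\sum_j|\ip v{y_j}|^2\geq1.
$$
\end{lemma}

\begin{proof}
We work in the span of the $y_j$. If $b\in\R^M$ and $\sum b_j>0$, then the largest eigenvalue of $\sum b_jP_{y_j}$ is at least $\frac1M\sum b_j$. By separation of convex sets, there is an operator $X\geq0$ with $\tr X\leq1$ and $\ip{Xy_j}{y_j}=\frac1M$ for all $j$. Among such operators of minimal trace choose one of minimal rank $r$.

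If $r^2>M$, then some Hermitian $Y\neq0$ supported on the range of $X$ satisfies $\ip{Yy_j}{y_j}=0$ for all $j$. Minimality of the trace gives $\tr Y=0$, and then a suitable $X+tY\geq0$ has smaller rank. Hence $r\leq\lfloor\sqrt M\rfloor$.

Write $X=\sum_{i=1}^rv_iv_i^*$ with orthogonal $v_i$, and put $v=\sum\pm v_i$. For all signs we have $\|v\|\leq1$ and $|\ip v{y_j}|^2\leq r/M$. The average of $\sum_j|\ip v{y_j}|^2$ over the signs is $1$, so some choice works.
\end{proof}

For a map $\phi$ between projective spaces we set
$$
\Delta(\phi):=\sup_{[x],[y]}\big|\cos^2\measuredangle(\phi([x]),\phi([y]))-\cos^2\measuredangle([x],[y])\big|.
$$
We need a stable version of Theorem \ref{thm:W} in which the error is linear in $\Delta(\phi)$.

\begin{lemma}\label{lem:stab}
For every integer $r\geq2$ there is a constant $C_r$ with the following property. If $\dim E=r$ and $\phi\colon P(E)\to P(K)$ satisfies $\Delta(\phi)\leq\Delta$, where $\Delta>0$, then there are unit vectors $f(x)\in\phi([x])$ such that
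$$
|\ip{f(x)}{f(y)}-\ip xy|\leq C_r\Delta\qquad(x,y\in E,\ \|x\|=\|y\|=1),
$$
or the same holds with $\ip yx$ in place of $\ip xy$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of maps for which the best constants tend to infinity, and hence $\Delta\to0$. We take limits along a free ultrafilter. Let $Q_x$ be the projection onto $\phi([x])$, and put $A=\sum Q_{e_i}$ for an orthonormal basis $(e_i)$ of $E$. The range $K_0$ of $A$ has dimension $r$, and the eigenvalues $\lambda_1\leq\dots\leq\lambda_r$ of $A$ on $K_0$ tend to $1$ and have sum $r$. Since
\begin{equation}\label{eq:AQ}
\tr AQ_x=1+O(\Delta),
\end{equation}
the range of $\phi$ lies within $o(1)$ of $P(K_0)$. Identify $K_0$ with $E$. The pointwise limit of the maps, projected to $P(K_0)$, is then a Wigner symmetry by Theorem \ref{thm:W}. So some $\phi([x])$ is within $o(1)$ of an eigenline for $\lambda_1$, and \eqref{eq:AQ} yields
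$$
1-O(\Delta)\leq\lambda_1+o(1)(\lambda_r-\lambda_1)\leq\lambda_1+o(1)\,r(1-\lambda_1).
$$
Thus all $\lambda_i$ are $1+O(\Delta)$. By \eqref{eq:AQ} again, the component of a unit vector of $\phi([x])$ orthogonal to $K_0$ has squared norm $O(\Delta)$. Deleting these components and normalising changes inner products by $O(\Delta)$. We may therefore assume that $K=E$.

Fix a basis $(P_{x_i})$ of the real space of Hermitian operators on $E$, and define a linear map $L$ by $LP_{x_i}=Q_{x_i}$. Then $L^*L=I+O(\Delta)$ and $L^*Q_x=P_x+O(\Delta)$, whence $LP_x=Q_x+O(\Delta)$ uniformly in $x$. Let $\mathcal W$ be the compact Lie group of conjugations by unitary and antiunitary operators. Composing $\phi$ with a Wigner symmetry, we may assume that $I$ is a point of $\mathcal W$ nearest to $L$ in the Euclidean norm. We have seen that $t:=\|L-I\|\to0$.

Suppose that $t/\Delta\to\infty$. Then $D=\lim(L-I)/t$ is non-zero and orthogonal to the Lie algebra of $\mathcal W$. Moreover, $DP_x=\lim(Q_x-P_x)/t$ is tangent at $P_x$ to the manifold of rank-one projections. So each $e^{sD}$, $s\in\R$, maps this manifold onto itself. It therefore preserves the trace norm, whose unit ball is the convex hull of the operators $\pm P_x$. The trace norm of $P_x-P_y$ is $2\sin\measuredangle([x],[y])$, so $e^{sD}\in\mathcal W$ by Theorem \ref{thm:W}, which is absurd. Hence $t=O(\Delta)$ and $Q_x=P_x+O(\Delta)$, contrary to the choice of the sequence.
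\end{proof}

\section{The structure of almost isometric maps that preserve $\alpha$}\label{sec:3}

This section shows that standard maps are isolated among the maps that preserve $\alpha$.

\begin{lemma}\label{lem:gap}
There are $k\in\mathbb N$ and $\Delta_0>0$, depending only on $\alpha$, such that if $\dim H\geq k$, the map $\phi\colon P(H)\to P(K)$ preserves $\alpha$, and $\Delta(\phi)\leq\Delta_0$, then $\phi$ is standard.
\end{lemma}

\begin{proof}
We shall choose first a large integer $N$, then $k$ in terms of $N$, and finally $\Delta_0$. Constants in $O(\cdot)$ depend only on $\alpha$, and those in $O_N(\cdot)$ may also depend on $N$ and $k$. Suppose that $\Delta:=\Delta(\phi)>0$. Take two different lines, spanned by unit vectors $x,y$ with $\ip xy\in\R$. Let $R$ be the real span of $k$ orthonormal vectors, chosen so that $x$ and $y$ lie in a three-dimensional subspace $R_0\subset R$. Apply Lemma \ref{lem:stab} to the complex span of $R$, and for unit vectors $u,v\in R$ put
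$$
\delta(u,v)=\big(\re\ip{f(u)}{f(v)}-\ip uv\big)/\Delta.
$$
Clearly $\delta(u,u)=0$. If $\ip uv=\pm a$, then $\ip{f(u)}{f(v)}=\pm a+O_N(\Delta)$ has modulus $a$, so $\delta(u,v)=O_N(\Delta)$.

We also have $\delta=O(1)$ if $\Delta_0$ is small. Indeed, let $f'$ be given by Lemma \ref{lem:stab} on a two-dimensional space containing $u$ and $v$. One of the normalised vectors $u\pm v$ has inner products of modulus at least $1/\sqrt2$ with both $u$ and $v$. Comparing with it, we see that the phases relating $f$ to $f'$ at $u$ and at $v$ differ by $O_N(\Delta)$. Thus $\ip{f(u)}{f(v)}=e^{i\beta}(\ip uv+O(\Delta))$ with a real $\beta=O_N(\Delta)$, and $\delta(u,v)=O(1)+O_N(\Delta)$.

Extend $f$ linearly and $\delta$ bilinearly to formal real combinations $\nu$ of unit vectors of $R$. The \emph{value} of $\nu$ is the corresponding vector of $R$, and its \emph{mass} is the sum of the moduli of its coefficients. If $\nu$ has value $0$, then $\delta(\nu,\nu)=\|f(\nu)\|^2/\Delta$. So $\delta$ is positive semidefinite on such combinations. Cancelling the value with one more term, we obtain
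\begin{equation}\label{eq:almost}
\delta(\nu,\nu)\geq-O(t)\quad\text{if $\nu$ has mass $O(1)$ and its value has norm at most $t$.}
\end{equation}

Put $a_N=a+(1-a)/N$ and $\theta=\arccos(a/a_N)$, so that $\theta\to0$ as $N\to\infty$. Let $z\in R_0$, $\|z\|^2=a_N$, and let $W\subset R$ be an $(N-1)$-dimensional subspace orthogonal to $R_0$. There are $N$ unit vectors in $z+W$ with mutual inner products $a$, and their average is $z$. We call their formal average a \emph{simplex} and denote it by $z$ too. We shall use $O(1/\theta)$ simplices, and we take $k$ so large that their spaces $W$ can be mutually orthogonal. For these simplices and their negatives, and for unit vectors $u\in R_0$, we then have
\begin{equation}\label{eq:simplex}
\delta(z,z),\ \delta(z,z'),\ \delta(z,u)=O_N(\Delta)\qquad\text{if }\ip z{z'}=a\text{ and }\ip zu=a.
\end{equation}

We claim that any two simplices satisfy
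\begin{equation}\label{eq:zz}
\delta(z,z')=O(\sqrt\theta)+O_N(\Delta).
\end{equation}
As $z'$ may be replaced by $-z'$, it suffices to prove the lower bound. Let $\vartheta\in[0,\pi]$ be the Euclidean angle between $z$ and $z'$. First let $\vartheta$ be a positive multiple of $\theta$. Join $z$ to $z'$ by a chain of simplices with consecutive angles $\theta$. By \eqref{eq:simplex}, their images under $f$ have squared norms $a_N+O_N(\Delta^2)$ and consecutive Euclidean angles $\theta+O_N(\Delta^2)$. The triangle inequality for angles gives $\delta(z,z')\geq-O_N(\Delta)$.

For an arbitrary $\vartheta\leq\pi-2\theta$, choose $j\geq1$ with $\vartheta/2\leq j\theta\leq\vartheta/2+\theta$, and a simplex $z''$ at angle $j\theta$ from both $z$ and $z'$. The value of $z+z'-2\cos(\vartheta/2)z''$ has norm $O(\sqrt\theta)$, so the lower bound follows from \eqref{eq:almost} and the previous case. If $\vartheta>\pi-2\theta$, apply \eqref{eq:almost} to $z+z'$. This proves \eqref{eq:zz}. From now on $\Delta_0$ is so small that the terms $O_N(\Delta)$ are at most $\sqrt\theta$.

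In the real plane spanned by $x$ and $y$, take the two vectors $z_1,z_2$ of squared norm $a_N$ with $\ip{z_i}x=a$, and regard them as simplices. Their angle with $x$ tends to $\arccos\sqrt a$ as $N\to\infty$, so unit vectors of the plane have coordinates $O(1)$ in this basis. Choose $c$ so that $\nu=x-c(z_1+z_2)$ has value $0$. By \eqref{eq:simplex} and \eqref{eq:zz}, both $\delta(\nu,\nu)$ and $\delta(\nu,z_i)$ are $O(\sqrt\theta)$. If $\xi$ has mass $O(1)$ and its value lies in the plane, then some $\xi-c_1z_1-c_2z_2$ has mass $O(1)$ and value $0$. The Cauchy--Schwarz inequality now gives $\delta(\nu,\xi)=O(\theta^{1/4})$. With the analogous combination $\nu'=y-c(z_1'+z_2')$ we get
$$
\delta(x,y)=\delta(\nu,y)+c\,\delta(z_1+z_2,\nu')+c^2\delta(z_1+z_2,z_1'+z_2')=O(\theta^{1/4}).
$$
Therefore $|\ip{f(x)}{f(y)}|^2-\ip xy^2=O(\theta^{1/4}\Delta)+O_N(\Delta^2)$, uniformly in $x$ and $y$. For large $N$ and small $\Delta_0$ this implies $\Delta\leq\Delta/2$, a contradiction. So $\Delta(\phi)=0$, and Theorem \ref{thm:W} applies.
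\end{proof}

\section{The structure of maps with almost orthogonal values}\label{sec:4}

In this section $\phi_n\colon P(H_n)\to P(K_n)$ is a sequence of maps preserving $\alpha$, with $\dim H_n\to\infty$; infinite dimensions are allowed. We write $f_n(x)$ for a unit vector in $\phi_n([x])$. Let $E$ be a space with $4\leq\dim E<\infty$, identified with a subspace of every $H_n$. In $H_n\ominus E$ we fix three mutually orthogonal subspaces $H_n^1,H_n^2,H_n^3$ whose dimensions tend to infinity. Limits are taken along a fixed free ultrafilter, except that ``convergent sequence'' has its usual meaning. Let $\mathcal K$ be the ultraproduct of the $K_n$, that is, the Hilbert space of bounded sequences $(p_n)$, $p_n\in K_n$, with inner product $\lim\ip{p_n}{q_n}$, modulo null sequences.

A \emph{centre} is a convergent sequence $z=(z_n)$ in $E$ with $\|z_n\|^2=a$; its limit is also denoted by $z$. A vector $w\in\mathcal K$ is \emph{attached} to $z$ if $\|w\|^2=a$ and
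\begin{equation}\label{eq:attached}
|\ip w{(f_n(x_n))}|=a\quad\text{whenever}\quad\|x_n\|=1,\quad x_n\perp H_n^1,\quad|\ip{x_n}{z_n}|=a.
\end{equation}
Such a vector exists. Indeed, for orthonormal $e_1,e_2,\dots$ in $H_n^1$, the vectors $(f_n(z_n+\sqrt{1-a}\,e_j))_n\in\mathcal K$ are adjacent to each other and to every $(f_n(x_n))$ in \eqref{eq:attached}. The limit of any weakly convergent subsequence of them is attached to $z$.

We compare attached vectors by averaging over finite sets. Let $N=N(n)\to\infty$ be divisible by $4$, and so small that $H_n^2$ contains an orthonormal system $e_{j,i}$, $1\leq j\leq N$, $i\in\Z_N$. Consider the random unit vector
$$
u=N^{-1/2}\sum_{j=1}^N\varepsilon_je_{j,i_j},
$$
where the \emph{letters} $(\varepsilon_j,i_j)\in\{\pm1\}\times\Z_N$ are independent and uniform. For $s\in\frac2N\Z$, $|s|\leq\frac12$, let $\tau\in\{1,-1,0\}^N$ be uniformly distributed among the vectors with $N/2$ zeros and sum $sN$. Construct $u'$ from $u$ as follows. If $\tau_j\neq0$, multiply $\varepsilon_j$ by $\tau_j$. If $\tau_j=0$, replace the $j$th letter by a uniformly chosen letter with a different $i_j$. We say that $u$ and $u'$ are \emph{$s$-coupled}. Their joint distribution is symmetric, and $\ip u{u'}=s$.

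A character of $(\{\pm1\}\times\Z_N)^N$ has \emph{type} $(l,k)$ if it involves exactly $l$ letters and exactly $k$ signs. It is an eigenfunction of the coupling, and its eigenvalue has modulus at most $2^{-l}+1/(N-1)$. For $s_n$-couplings with $s_n\to s$, the eigenvalue tends to $2^{k-l}s^k$ for fixed $l$, and hence uniformly over all characters. Let $g,g'$ be Hilbert space valued functions of $u$, depending on $n$ and uniformly bounded, and write $g^{lk}$ for the part of $g$ of type $(l,k)$. It follows that
\begin{equation}\label{eq:series}
\lim\E\ip{g(u)}{g'(u')}=\sum_{k\geq0}c_k(g,g')s^k,\qquad c_k(g,g'):=\sum_{l\geq k}2^{k-l}\lim\ip{g^{lk}}{g'^{\,lk}}_{L^2}.
\end{equation}
The forms $c_k$ are positive semidefinite, and $\sum_k|c_k(g,g')|\leq\lim\|g\|_2\|g'\|_2$.

\begin{lemma}\label{lem:cloud}
Let $Z$ be a countable family of centres, repetitions allowed, with attached vectors $w(z)$. Assume that the numbers $s(z,z'):=(a-\ip z{z'})/(1-a)$ are real and at most $\frac13$. Then there are $K_n$-valued functions $r_z$, with $\|r_z(u)\|^2\to1-a$ uniformly in $u$, such that the following hold for all $z,z'\in Z$, where $s=s(z,z')$ and $W=\ip{w(z)}{w(z')}$:
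\begin{itemize}
\item[(i)] $|W+\ip{r_z(u)}{r_{z'}(u')}|\to a$ in $L^2$ for $s_n$-coupled $u,u'$, with suitable $s_n\to s$;
\item[(ii)] $\ip{r_z(u)}{r_{z'}(u')}\to0$ in $L^2$ for $0$-coupled $u,u'$;
\item[(iii)] $a^2=|W|^2+2s\re\big(\overline Wc_1(r_z,r_{z'})\big)+O(s^2)$, with an absolute constant.
\end{itemize}
\end{lemma}

\begin{proof}
At stage $n$ we use only the first $m_n$ members of $Z$, where $m_n\to\infty$ slowly. Let $\kappa=\kappa_n>0$ tend to $0$ slowly, put $\sigma^2=1-a-\kappa$, and arrange that $s_n(z,z):=-\kappa/\sigma^2$ lies in $\frac2N\Z$. For different members $z,z'$, let $s_n(z,z')=s_n(z',z)$ be a point of $\frac2N\Z$ nearest to $(a-\ip z{z'})/\sigma^2$. If $m_n$ and $\kappa_n$ vary slowly enough, then the Hermitian matrix with diagonal entries $\kappa$ and off-diagonal entries $a-\ip{z_n}{z_n'}-\sigma^2s_n(z,z')$ is diagonally dominant. So it is the Gram matrix of some vectors $\eta_z\in H_n^3$. The unit vectors
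$$
x_z(u)=z_n+\eta_z+\sigma u
$$
then satisfy $\ip{x_z(u)}{x_{z'}(u')}=a$ whenever $u,u'$ are $s_n(z,z')$-coupled, also for $z=z'$.

Write $w(z)=(w_n(z))$. Since \eqref{eq:attached} applies to every choice of $u=u_n$, we can choose the phases so that $\ip{f_n(x_z(u))}{w_n(z)}\to a$ uniformly in $u$. Put $r_z(u)=f_n(x_z(u))-w_n(z)$. Then $\|r_z(u)\|^2\to1-a$ and $\ip{r_z(u)}{w_n(z)}\to0$ uniformly.

Abbreviate $c_k=c_k(r_z,r_{z'})$ and $b_k=c_k(r_z\otimes\bar r_z,r_{z'}\otimes\bar r_{z'})$. For $z=z'$, adjacency and \eqref{eq:series} give $a^2=a^2+2ac_0+b_0$, so $c_0=b_0=0$. By the Cauchy--Schwarz inequality, $c_0=b_0=0$ for all $z,z'$, and (ii) follows. It also follows that $\E\,r_z\otimes\bar r_z\to0$. Hence $\ip{r_z(u)}{w_n(z')}\to0$ in $L^2$, and adjacency gives (i).

Finally, $\sum b_kt^k$ is a limit of means of $|\ip{r_z(u)}{r_{z'}(u')}|^2$ for every $|t|\leq\frac12$, so it is non-negative. As $b_0=0$, we get $b_1=0$. Squaring and averaging (i) now gives (iii).
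\end{proof}

\begin{lemma}\label{lem:Phi}
The formula $\Phi([z])=[w(z)]$ defines a map $\Phi\colon P(E)\to P(\mathcal K)$. Either $\Phi$ is standard, or it strictly decreases every non-zero angle.
\end{lemma}

\begin{proof}
Multiplying a centre by a phase does not change its attached vectors. If two centres have the same limit, then Lemma \ref{lem:cloud}(iii) with $s=0$ gives $|W|=a$. So $\Phi$ is well defined. In general, (iii) and $|c_1|\leq1-a$ give
$$
|W|\geq a-(1-a)s-O(s^2)=\ip z{z'}-O(s^2).
$$
Thus $\Phi$ maps a pair of lines at a small angle $t$ to a pair at angle at most $t+O(t^3)$. Subdividing geodesics, we see that $\Phi$ increases no angle.

Assume that $\Phi$ preserves the angle between a line $[e]$ and some other line. Then it is isometric on a geodesic segment issuing from $[e]$. Fix $\theta\in(0,\frac{\pi}{2})$ with $a\sin^2\theta\leq(1-a)/3$. There are orthonormal pairs $e,e'$ and $p,p'$, and some $t_0\in(0,\theta]$, such that with suitable phases
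$$
z(t)=\sqrt a\,(e\cos t+e'\sin t),\qquad w(z(t))=\sqrt a\,(p\cos t+p'\sin t)\qquad(0\leq t\leq t_0).
$$
Take a unit vector $e''\perp e,e'$ and put $z''=\sqrt a\,(e\cos\theta+e''\sin\theta)$. We shall prove that
\begin{equation}\label{eq:spread}
|\ip{w(z(0))}{w(z'')}|=\ip{z(0)}{z''}.
\end{equation}
Let $A=\{z(t)\colon t\in\mathbb Q\cap[0,t_0]\}$, and apply Lemma \ref{lem:cloud} to $Z=A\cup\{z''\}$.

For different $z,z'\in A$ we have $W=a-(1-a)s$, so (iii) gives $\re c_1(r_z,r_{z'})=1-a+O(s)$. Letting $z'\to z$ and using the Cauchy--Schwarz inequality, we get $c_1(r_z,r_z)=1-a$. By \eqref{eq:series}, this means that $\|r_z-r_z^{11}\|_2\to0$. Note that $r_z^{11}(u)$ has the form $\sum_j\varepsilon_jv_j(i_j)$.

Now let $z\in A$ and $z'\in Z$, and let $u,u'$ be $s_n$-coupled. Conditionally on $u'$,
$$
\ip{r_z^{11}(u)}{r_{z'}(u')}=\sum_j\tau_jY_j+V.
$$
Here the $Y_j$ are constants with sum $\ip{r_z^{11}(u')}{r_{z'}(u')}$, and $V$ is the contribution of the replaced letters. Given $\tau$, the variable $V$ has mean zero, and its distribution given $u'$ does not depend on $s_n$. The first sum has mean $s_n\sum Y_j$ and variance
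$$
\frac N{N-1}\Big(\frac12-s_n^2\Big)\sum_j\Big|Y_j-\frac1N\sum_iY_i\Big|^2.
$$
So the conditional variance is largest for the $0$-coupling, where its mean tends to $0$ by (ii). Therefore (i) becomes
\begin{equation}\label{eq:conc}
|W+s\ip{r_z(u')}{r_{z'}(u')}|\to a\quad\text{in }L^2.
\end{equation}
For $z'\in A\setminus\{z\}$ we have $W=a-(1-a)s>0$ and $s>0$. Then \eqref{eq:conc} forces $\ip{r_z(u')}{r_{z'}(u')}\to1-a$ in $L^2$, so $\|r_z-r_{z'}\|_2\to0$.

Next use \eqref{eq:conc} with $z'=z''$ and five different points $z\in A$. Choosing $u'=u_n'$ at which all the errors involved tend to zero, we find a single number $c=\lim\ip{r_z(u_n')}{r_{z''}(u_n')}/(1-a)$ such that
$$
|\ell(t)+ca|^2=a^2,\qquad\ell(t):=\sqrt a\,\ip{p\cos t+p'\sin t}{w(z'')}-c\ip{z(t)}{z''},
$$
for five values of $t$. This is an equation between trigonometric polynomials of degree at most two, so it holds for all $t\in\R$. If $c=0$, then $w(z'')$ is parallel to both $p$ and $p'$, which is impossible. So $c\neq0$. Comparing $t$ with $t+\pi$, we obtain $\re(\bar c\,\ell(t))=0$ and $|\ell(t)|^2=a^2(1-|c|^2)$. Thus $\ell$ takes its values in a real line and changes sign, so it vanishes somewhere. Consequently $|c|=1$ and $\ell=0$, which proves \eqref{eq:spread}.

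By \eqref{eq:spread}, the map $\Phi$ is isometric on the segment of length $\theta$ issuing from $[e]$ in the direction $e''$. We may repeat the argument with $e''$ in place of $e'$. Since $\dim E\geq4$, two such steps reach every direction at $[e]$. Every line within $\theta$ of $[e]$ can now play the role of $[e]$. By connectedness, $\Phi$ preserves all angles not exceeding $\theta$. So it maps unit speed geodesics to unit speed geodesics. These are minimising up to length $\frac{\pi}{2}$, hence $\Phi$ preserves all angles and is standard.
\end{proof}

We can now prove a slightly stronger form of Theorem \ref{thm:A}(i).

\begin{lemma}\label{lem:orth}
Assume \eqref{eq:M}. There are $n_0\in\mathbb N$ and $\varepsilon_0>0$, depending only on $\alpha$ and $M$, with the following property. If $\dim H\geq n_0$, the map $\phi\colon P(H)\to P(K)$ preserves $\alpha$, and its range contains lines $[p_1],\dots,[p_M]$ with $\|p_i\|=1$ and $|\ip{p_i}{p_j}|\leq\varepsilon_0$ for $i\neq j$, then $\phi$ is standard.
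\end{lemma}

\begin{proof}
Otherwise there are non-standard maps $\phi_n$ as above and unit vectors $y_{1,n},\dots,y_{M,n}$ such that the vectors $p_j=(f_n(y_{j,n}))$ are orthonormal in $\mathcal K$. By Lemma \ref{lem:gap}, there are also unit vectors $y_{M+1,n},y_{M+2,n}$ witnessing that $\Delta(\phi_n)>\Delta_0$; define $p_{M+1},p_{M+2}$ in the same way. We may assume that all $y_{j,n}$ lie in $E$, where $\dim E=M+2\geq4$. After passing to a subsequence, they converge to vectors $y_j$.

Put $\gamma=\arccos\sqrt a$. If $\|z\|^2=a$ and $|\ip z{y_j}|=a$, then $z$ is the limit of a centre with $|\ip{z_n}{y_{j,n}}|=a$ for all $n$. So \eqref{eq:attached} gives
\begin{equation}\label{eq:gamma}
\measuredangle([z],[y_j])=\gamma\;\Longrightarrow\;\measuredangle(\Phi([z]),[p_j])=\gamma.
\end{equation}

Take $v$ from Lemma \ref{lem:flat} for $y_1,\dots,y_M$, and make it a unit vector by adding a component orthogonal to these vectors. By \eqref{eq:M} we have $\measuredangle([v],[y_j])>\gamma$ for $j\leq M$. Let $[z_j]$ be the point at angle $\gamma$ from $[y_j]$ on a shortest geodesic to $[v]$. If $\Phi$ strictly decreased all non-zero angles, then
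$$
\measuredangle(\Phi([v]),[p_j])<\measuredangle([v],[z_j])+\gamma=\measuredangle([v],[y_j])\qquad(j\leq M).
$$
This would give $\sum_{j\leq M}\cos^2\measuredangle(\Phi([v]),[p_j])>1$, against Bessel's inequality. By Lemma \ref{lem:Phi}, $\Phi$ is induced by an isometry $U$.

Let $j\leq M+2$. By \eqref{eq:gamma}, $|\ip{U(ay_j+h)}{p_j}|=a$ for all $h\perp y_j$ in $E$ with $\|h\|^2=a-a^2$. The numbers $\ip{Uh}{p_j}$ fill a disc centred at $0$, which must therefore be a point. Hence $[p_j]=[Uy_j]$. For $j=M+1,M+2$ this contradicts the choice of these two vectors.
\end{proof}

\section{The structure of the Fourier expansion in the finite-dimensional case}\label{sec:5}

Throughout this section $\dim H=n$ is large, $\dim K\leq n^2$, and $\phi\colon P(H)\to P(K)$ preserves $\alpha$. Constants depend only on $\alpha$, and $A\lesssim B$ means that $A\leq C(\log n)^CB$.

Finite sets carry the uniform probability, and $\|\cdot\|_p$ is the $L^p$ norm. We identify a kernel with its integral operator, so that $\|\cdot\|_2$ is its Hilbert--Schmidt norm. Its operator norm and trace norm are denoted by $\|\cdot\|_\op$ and $\|\cdot\|_{\tr}$. Products of kernels are always pointwise. A kernel of the form $\ip{A(x)}{B(y)}$ has trace norm at most $\|A\|_2\|B\|_2$.

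Let $\omega=e^{2\pi i/3}$ and $G=\{1,\omega,\omega^2\}$. Let $N$ be the multiple of $3$ with $n-4\leq N\leq n-2$, and put
$$
\Omega=\Big\{x\in G^N\colon\prod_ix_i=1\Big\},\quad d=\Big\lceil\frac{(1-a)N}3+\sqrt N\Big\rceil,\quad\mu=\frac{1-a}{3d},\quad L=\lceil\log^2N\rceil.
$$
Every character of $\Omega$ is given by a monomial. Its \emph{degree} is the least possible number of variables in such a monomial. Different monomials in fewer than $N/2$ variables give different characters.

Fix orthonormal vectors $e_1,\dots,e_N\in H$. Let $\eta$ be orthogonal to them, with $\|\eta\|^2=1-N\mu$, which is of order $N^{-1/2}$. For $x\in\Omega$ let $F_\eta(x)$ be the projection onto
$$
\phi\Big(\Big[\eta+\sqrt\mu\sum_ix_ie_i\Big]\Big).
$$
We fix one such vector $\eta_0$ and write $F=F_{\eta_0}=\sum_\chi\widehat F(\chi)\chi$.

Choose uniformly at random a list of $d$ disjoint ordered triples in $\{1,\dots,N\}$. For $h\in G^d$ let $\iota(h)\in\Omega$ equal $h_p$ on the $p$th triple and $1$ outside the triples. Let $b\in\Omega$ equal $(1,\omega,\omega^2)$ on each triple and $1$ elsewhere. The unit vectors corresponding to $x\iota(h)$ and $xb\iota(h')$ have inner product $1-3d\mu=a$. Hence
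\begin{equation}\label{eq:edge}
\ip{F_\eta(x\iota(h))}{F_\eta(xb\iota(h'))}=a^2\qquad(x\in\Omega,\ h,h'\in G^d).
\end{equation}
Define $(Tv)(x)=\E\,v(xb\iota(h))$, averaging over the triples and $h$. As $b\iota(h)$ has the same distribution as its inverse, $T$ is self-adjoint. We denote its eigenvalues by $\lambda(\chi)$.

We also need a conditional version. Let $\ell\in\{0,\lfloor N/L^2\rfloor\}$, and condition the first entries of the first $\ell$ triples to form a given ordered set $J$. Extend $\zeta,\zeta'\in G^\ell$ to $h,h'\in G^d$ by independent uniform entries. For a monomial $\theta$ in variables outside $J$, put
$$
\Lambda_\theta(\zeta,\zeta')=\E\,\theta(\iota(h))\overline{\theta(b\iota(h'))}.
$$
For $\ell=0$ this is $\lambda(\theta)$.

\begin{lemma}\label{lem:eig}
Let $\theta$ have $k\leq N^{1/3}$ variables, and let $\pi_k=\prod_{i<k}\frac{N-3d-i}{N-\ell-i}$ be the probability that they avoid all triples. Then $\Lambda_\theta(\zeta,\zeta')=\sum_\psi\lambda_{\theta,\psi}\psi(\zeta)\overline{\psi(\zeta')}$, where $\psi$ runs over the characters of $G^\ell$, and
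$$
\lambda_{\theta,1}=\pi_k\big(1+O(k^2/N)\big),\qquad|\lambda_{\theta,\psi}|\leq\pi_k(Ck/N)^{\deg\psi}\quad(\psi\neq1).
$$
Moreover, there is a $\rho<1$ such that $|\lambda(\chi)|\leq C\rho^{\deg\chi}$ for every character $\chi$ of $\Omega$.
\end{lemma}

\begin{proof}
Fix the triples, and let $m_p\in\Z_3$ be the sum of the exponents of $\theta$ on the $p$th one. The mean over $h,h'$ vanishes unless $m_p=0$ for all $p>\ell$. In that case it is $\overline{\theta(b)}\psi(\zeta)\overline{\psi(\zeta')}$ with $\psi=\prod_{p\leq\ell}\zeta_p^{m_p}$. For a given $\psi$ to arise, each of $\deg\psi$ specified triples must contain a variable of $\theta$, and no other triple may contain exactly one. The probability that the variables occupy precisely a prescribed set of $r$ places in the triples is at most $\pi_kt^r$, where $t=k/(N-3d-k)$. Summing over these sets gives
$$
|\lambda_{\theta,1}-\pi_k|\leq\pi_k\big((1+4t^2)^d-1\big),\qquad|\lambda_{\theta,\psi}|\leq\pi_k(4t)^{\deg\psi}(1+4t^2)^d,
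$$
and the first two estimates follow.

For the last one, represent $\chi$ by a monomial with $k=\deg\chi$ variables. At least $N/3$ of its exponents vanish. Repeatedly take a variable of $\chi$ not yet examined, and reveal the triple containing it, if there is one. For a small constant $c>0$, each of the first $\lfloor ck\rfloor$ steps has conditional probability at least $c$ of revealing a triple with exactly one variable of $\chi$. If that happens, the mean over $h$ vanishes. So $|\lambda(\chi)|\leq(1-c)^{\lfloor ck\rfloor}$.
\end{proof}

In particular, with $\tau:=C\rho^{N^{1/3}}$, we have
\begin{equation}\label{eq:T}
T\geq-\tau I,\qquad|\lambda(\chi)-a^{\deg\chi}|\lesssim N^{-1/2}\quad\text{for all }\chi.
\end{equation}
These estimates use only that $d=(1-a)N/3+O(\sqrt N)$. Next we show that every scalar component of $F$ has small Fourier coefficients.

\begin{lemma}\label{lem:bessel}
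For every operator $A$ on $K$ of Hilbert--Schmidt norm one and every $j\geq1$,
$$
\sum_{\deg\chi=j}|\ip{\widehat F(\chi)}A|^2\leq(L^5/N)^j+N^{-10}.
$$
\end{lemma}

\begin{proof}
Extend $A=A_1$ to an orthonormal basis $(A_i)$, and put $g_i=\ip F{A_i}$. Let $k\leq N^{1/3}$, and let $v$ be the part of $g_1$ of degree greater than $k$. By \eqref{eq:edge}, \eqref{eq:T} and $T1=1$,
$$
\|v\|_2^4=|\E\,g_1\bar v|^2\leq\sum_i\ip{(T+\tau I)(g_i\bar v)}{g_i\bar v}=a^2\ip{T\bar v}{\bar v}+\tau\|v\|_2^2\leq C\rho^k\|v\|_2^2.
$$
So $\|v\|_2^2\leq C\rho^k$. This settles the case $j>L^{3/4}$. Summing over the basis, we also see that the part $F^\circ$ of $F$ of degree at most $L$ satisfies $\|F-F^\circ\|_2\leq Cn^2\rho^{L/2}$.

Now let $j\leq L^{3/4}$ and $\ell=\lfloor N/L^2\rfloor$, and fix $J$. Write $F^\circ(x)=\sum_\theta F^\theta(x|_J)\theta(x)$, where the $\theta$ are monomials in at most $L$ variables outside $J$. Consider the positive kernels $S_\theta(\zeta,\zeta')=\ip{F^\theta(\zeta)}{F^\theta(\zeta')}$. Average \eqref{eq:edge} as in the definition of $\Lambda_\theta$, and also over all $x\in\Omega$ with $x|_J=1$. For uniform $\zeta$ and $\zeta'$, each of the points $x\iota(h)$ and $xb\iota(h')$ is uniform in $\Omega$. So replacing $F$ by $F^\circ$ gives
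\begin{equation}\label{eq:master}
\sum_\theta S_\theta\Lambda_\theta=a^2+R,\qquad\|R\|_{\tr}\leq2\|F-F^\circ\|_2.
\end{equation}
With a sufficiently large constant $C$, put
$$
S=\sum_\theta(\re\lambda_{\theta,1})S_\theta,\qquad B(\zeta,\zeta')=\sum_{\psi\neq1}(CL/N)^{\deg\psi}\psi(\zeta)\overline{\psi(\zeta')}.
$$
Multiplying a kernel by $\psi(\zeta)\overline{\psi(\zeta')}$ is a unitary conjugation. So Lemma \ref{lem:eig} and the Hermitian part of \eqref{eq:master} give the operator inequalities
$$
S_1\leq S\leq a^2+R'+BS,
$$
where $R'$ is the Hermitian part of $R$ and $a^2$ is a constant kernel. The coefficients of $B$ have sum $(1+2CL/N)^\ell-1\leq\frac12$. Iterating, we obtain
$$
S_1\leq(a^2+R')\sum_{i\geq0}B^i.
$$
The last sum is a combination of the kernels $\psi(\zeta)\overline{\psi(\zeta')}$ with non-negative coefficients of total at most $2$. It is invariant under permutations of $J$, so each coefficient with $\deg\psi=j$ is at most $2/\binom\ell j$. The compression of $S_1$ to the characters of degree $j$ is the Gram matrix of the $\widehat F(\chi)$ with $\chi$ of degree $j$ and supported in $J$. Hence the sum of $|\ip{\widehat F(\chi)}A|^2$ over these $\chi$ is at most $2/\binom\ell j+2\|R\|_{\tr}$.

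A given $\chi$ of degree $j$ is supported in a random $J$ with probability at least $(2L^2)^{-j}$. So the full sum is at most
$$
(2L^2)^j\big(2(j/\ell)^j+Cn^2\rho^{L/2}\big)\leq(L^5/N)^j+N^{-10}.\qedhere
$$
\end{proof}

Let $\beta$ be the largest eigenvalue of $\E F$, let $e$ be a corresponding unit eigenvector, and put $g(x)=F(x)e$.

\begin{lemma}\label{lem:quad}
Assume that $\phi$ is not standard. Then there are vectors $v_{ij}\in K$ such that the polynomial $q(x)=\beta e+\sum_{i\neq j}v_{ij}x_i\bar x_j$ and the Gram matrix $\Gamma$ of the $v_{ij}$ satisfy
$$
\|g-q\|_2\lesssim N^{-1/4},\qquad\|\Gamma\|_\op\lesssim N^{-2},\qquad c\leq\tr\Gamma\leq1
$$
with a constant $c>0$.
\end{lemma}

\begin{proof}
Let $v_{ij}$ be the Fourier coefficient of $g$ at $x_i\bar x_j$. Lemma \ref{lem:bessel} applies to $\ip{g(x)}\xi$ for every unit vector $\xi\in K$. This gives the bound on $\|\Gamma\|_\op$. As $\dim K\leq n^2$, it also shows that the part of $g$ of degree at least three has squared norm $\lesssim N^{-1}$.

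We next show that $F$ is almost invariant under $x\mapsto\omega x$ in low degrees. Note that $F(\omega x)=F_{\bar\omega\eta_0}(x)$. Choose the integer $d'$ for which $s:=\mu(N-3d')$ lies in $(a-3\mu,a]$, and define $T'$ like $T$, using $d'$ triples. Then $d'=d+O(\sqrt N)$, so $\|T-T'\|_\op\lesssim N^{-1/2}$ by \eqref{eq:T}. Choose $\kappa\in[0,6\mu]$ with $|s+\kappa e^{i\pi/3}|=a$. Since $n\geq N+2$ and $\kappa\leq\|\eta_0\|^2$, there is a vector $\eta_1\perp e_1,\dots,e_N$ with $\|\eta_1\|=\|\eta_0\|$ and $\ip{\eta_0}{\eta_1}=\kappa e^{i\pi/3}$. Then $\ip{\bar\omega\eta_0}{\eta_1}=\kappa e^{-i\pi/3}$. For both $\eta=\eta_0$ and $\eta=\bar\omega\eta_0$, adjacency gives
$$
\ip{TF_\eta}{F_\eta}=\ip{TF_{\eta_1}}{F_{\eta_1}}=\ip{T'F_\eta}{F_{\eta_1}}=a^2.
$$
Thus $\ip{T(F_\eta-F_{\eta_1})}{F_\eta-F_{\eta_1}}\lesssim N^{-1/2}$. By \eqref{eq:T}, the part of $F(x)-F(\omega x)$ of degree at most two has squared norm $\lesssim N^{-1/2}$. The only invariant characters of degree at most two are $1$ and the $x_i\bar x_j$, so $\|g-q\|_2\lesssim N^{-1/4}$.

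Since $\|g\|_2^2=\beta$, we have $\tr\Gamma=\beta-\beta^2-o(1)$. On the one hand, $\beta^2\leq\tr\big((\E F)^2\big)\leq\ip{TF}F+\tau=a^2+\tau$. On the other hand, let $M$ be the least positive integer satisfying \eqref{eq:M}. By Lemma \ref{lem:orth}, among any $M$ points of $\Omega$ there are two with $\ip{F(x)}{F(y)}\geq\varepsilon_0^2$. Choosing the points independently at random gives $\beta\geq\tr\big((\E F)^2\big)\geq\varepsilon_0^2/M^2$. So $\beta$ is bounded away from $0$ and $1$.
\end{proof}

Our hypothesis controls only the moduli of inner products. To recover their phases, we use two known inequalities.
\begin{itemize}
\item \emph{Hypercontractivity} \cite[Chapter 10]{O}. For polynomials of bounded degree in independent uniform $G$-valued variables, $\|\cdot\|_6\leq C\|\cdot\|_2$, with $C$ depending only on the degree. This extends to Hilbert space coefficients by Minkowski's inequality. It applies to $q$ on $\Omega$, where the relevant moments agree with those on $G^N$.
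\item \emph{Bombieri's inequality} \cite{BBEM}. For homogeneous complex polynomials, the norm defined by $\|\sum c_\nu z^\nu\|_B^2=\sum\nu!\,|c_\nu|^2$ satisfies $\|PQ\|_B\geq\|P\|_B\|Q\|_B$.
\end{itemize}
For a kernel $Y(h,h')$ on $G^d$, let $Y_{jl}$ denote its part of degree $j$ in $h$ and degree $l$ in $h'$. Taking this part increases none of the three norms of a kernel.

\begin{lemma}\label{lem:square}
Let $j\in\{1,2\}$, and let $Z=Z_{jj}$ be a kernel on $G^d$ with $\|Z\|_\op\lesssim N^{-j}$. Then $Z^\sharp:=(|Z|^2)_{2j,2j}$ satisfies
$$
\|Z^\sharp\|_\op\lesssim N^{-2j},\qquad\|Z\|_2^4\lesssim\|Z^\sharp\|_2^2+N^{-2j-1}.
$$
\end{lemma}

\begin{proof}
We have $Z^\sharp=V(Z\otimes\overline Z)V^*$, where $V$ sends a pair of characters of degree $j$ to their product if their supports are disjoint, and to $0$ otherwise. As $\|V\|_\op^2\leq6$, the first estimate follows.

Regard $h_p,\bar h_p,h_p',\bar h_p'$ as independent indeterminates. Then $Z$ and $\overline Z$ are homogeneous and have only square-free monomials, so $\|Z\overline Z\|_B^2\geq\|Z\|_2^4$. The monomials of $Z\overline Z$ in which no index is repeated on the same side contribute $\|Z^\sharp\|_2^2$. The others contribute at most a constant times $\sum|Z_\nu|^2|Z_{\nu'}|^2$, summed over pairs of matrix entries whose rows, or whose columns, share an index. Each index occurs in $O(N^{j-1})$ rows and columns, and each of these has squared norm $\lesssim N^{-2j}$. Since $\|Z\|_2^2\lesssim N^{-j}$, this sum is $\lesssim N^{-2j-1}$.
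\end{proof}

\section{Proofs of the main theorems}\label{sec:6}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $n_0\geq M$ as in Lemma \ref{lem:orth}. Part (i) is immediate. In (ii) the range contains lines arbitrarily close to $M$ mutually orthogonal ones, so $\phi$ is standard. The range of the inducing isometry is closed and dense, so this isometry is unitary or antiunitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\phi$ is not standard, and take $q$ and $\Gamma$ from Lemma \ref{lem:quad}. We shall show that $\Gamma$ is close to a scalar matrix. Fix an ordered set $J$ of $d$ indices, and condition the first entries of the $d$ triples to form $J$. Let $x$ be uniform in $\{x\in\Omega\colon x|_J=1\}$, and consider the random kernel
$$
Y(h,h')=\ip{q(x\iota(h))}{q(xb\iota(h'))}\qquad(h,h'\in G^d).
$$

\emph{Step 1. The kernel $Y$ is almost constant.} By hypercontractivity and interpolation,
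$$
\|g-q\|_4\leq\|g-q\|_2^{1/4}\|g-q\|_6^{3/4}\lesssim N^{-1/16},
$$
so $\|g\otimes\bar g-q\otimes\bar q\|_2\lesssim N^{-1/16}$. If $\ip{F(y)}{F(y')}=a^2$, then
$$
|\ip{g(y)}{g(y')}|^2=a^2\ip{F(y)e}e\ip{F(y')e}e.
$$
Also $\|\ip{Fe}e-\beta\|_2\lesssim N^{-1/2}$ by Lemma \ref{lem:bessel}. Hence \eqref{eq:edge} shows that
$$
\varepsilon:=\big\||Y|^2-a^2\beta^2\big\|_{\tr}+N^{-1}\qquad\text{satisfies}\qquad\E\,\varepsilon\lesssim N^{-1/16}.
$$

Apart from the term $\beta e$, a Fourier coefficient of degree $j\leq2$ of $h\mapsto q(x\iota(h))$ is a sum of $O(N^{2-j})$ of the vectors $v_{il}$ with unimodular factors, and different coefficients use different vectors. So the Gram matrix of the coefficients of degree $j$ has norm $\lesssim N^{-j}$. The same holds with $xb$ in place of $x$. As $Y_{jl}$ has rank $O(N^{\min(j,l)})$, we obtain
\begin{equation}\label{eq:Y}
\|Y_{jl}\|_\op\lesssim N^{-(j+l)/2},\qquad\|Y_{jl}\|_2\lesssim N^{-\max(j,l)/2},\qquad\|Y_{jl}\|_{\tr}\lesssim N^{-|j-l|/2}
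\end{equation}
for $0\leq j,l\leq2$. All other parts of $Y$ vanish.

We have $(|Y|^2)_{44}=Y_{22}^\sharp$, so Lemma \ref{lem:square} gives $\|Y_{22}^\sharp\|_2^2\leq\|Y_{22}^\sharp\|_\op\|Y_{22}^\sharp\|_{\tr}\lesssim N^{-4}\varepsilon$, and then
$$
\|Y_{22}\|_2\lesssim N^{-1}\varepsilon^{1/4}.
$$
Next write $(|Y|^2)_{22}=Y_{11}^\sharp+R$. The kernel $R$ comes from $2\re(\overline{Y_{00}}Y_{22})$ and from products of two non-constant parts, at least one of which has an index $2$. By \eqref{eq:Y} and hypercontractivity, $\|R\|_2\lesssim\|Y_{22}\|_2+N^{-3/2}\lesssim N^{-1}\varepsilon^{1/4}$. Since $Y_{11}^\sharp$ has rank $O(N^2)$, the first part of Lemma \ref{lem:square} gives
$$
\|Y_{11}^\sharp\|_2^2\leq\|Y_{11}^\sharp\|_\op\,\varepsilon+\|Y_{11}^\sharp\|_2\|R\|_2\lesssim N^{-2}(\varepsilon+\varepsilon^{1/4}).
$$
By its second part, $\|Y_{11}\|_2\lesssim N^{-1/2}(\varepsilon^{1/4}+\varepsilon^{1/16})$. Using $\|Y_{jj}\|_{\tr}\leq CN^{j/2}\|Y_{jj}\|_2$, \eqref{eq:Y} and Jensen's inequality, we conclude that
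\begin{equation}\label{eq:const}
\E\|Y-Y_{00}\|_{\tr}\lesssim N^{-1/256}.
\end{equation}

\emph{Step 2. Averaging $Y$.} We write $\approx$ between kernels whose difference has trace norm $\lesssim N^{-1/256}$. By \eqref{eq:const}, $\E Y\approx\mathrm{const}$. To compute $\E Y$, index $h$ and $h'$ by $J$, and put
$$
\sigma=\frac{N-3d}{N-d},\qquad t(h,h')=\frac1{N-d}\sum_{i\in J}h_i\bar h_i'.
$$
Averaging over $x$ removes every pair of monomials of $q$ whose factors outside $J$ differ. The unimodular variables $\xi_l=\iota(h)_l\overline{(b\iota(h'))_l}$, $l\notin J$, are exchangeable and have sum $(N-d)(\sigma-t)$. Therefore
$$
\E\,\xi_l=\sigma-t,\qquad\E\,\xi_l\bar\xi_{l'}=\frac{(N-d)|\sigma-t|^2-1}{N-d-1}\quad(l\neq l').
$$
Sorting the monomials by their factor outside $J$, which is $1$, $\bar x_l$, $x_l$ or $x_l\bar x_{l'}$, we find that
$$
\E Y=X+(\sigma-\bar t)D_1+(\sigma-t)D_2+\kappa|\sigma-t|^2+\mathrm{const}.
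$$
Here $X(h,h')=\ip{q_J(h)}{q_J(h')}$, where $q_J$ is the part of $q$ involving only variables in $J$. The kernel $D_1$ is a combination of the $h_i\bar h_k'$, the kernel $D_2$ is a combination of the $\bar h_ih_k'$, and $0\leq\kappa\leq2$ is a number.

The substitution $h\mapsto\omega h$ preserves the trace norm. Separating its three eigenspaces gives
$$
\sigma(D_1-\kappa t)\approx0,\qquad\sigma(D_2-\kappa\bar t)\approx0,\qquad X-\bar tD_1-tD_2+\kappa|t|^2\approx\mathrm{const}.
$$
Now $\sigma\to3a/(2+a)>0$, and multiplication by $t$ or $\bar t$ does not increase the trace norm. So $X\approx\kappa|t|^2+\mathrm{const}$. Let $\Gamma_J$ be the Gram matrix of the $v_{ij}$ with $i,j\in J$. Taking parts of degree $(2,2)$, we obtain $\|\Gamma_J-\kappa(N-d)^{-2}I\|_{\tr}\lesssim N^{-1/256}$. This matrix has operator norm $\lesssim N^{-2}$. Hence, for every $J$, the squared Hilbert--Schmidt distance of $\Gamma_J$ from the scalar matrices is $\lesssim N^{-2-1/256}$.

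\emph{Step 3. The rank of $\Gamma$.} The squared distance of an $m\times m$ matrix $A$ from the scalar matrices is
$$
\sum_{r\neq s}\Big(|A_{rs}|^2+\frac1{2m}|A_{rr}-A_{ss}|^2\Big).
$$
Any four indices lie in a random $J$ with probability bounded below. Averaging over $J$, we see that the squared distance of $\Gamma$ from the scalar matrices is also $\lesssim N^{-2-1/256}$. The nearest scalar is $\tr\Gamma/(N(N-1))\geq cN^{-2}$. It follows that $\dim\ker\Gamma\lesssim N^{2-1/256}$. For large $n$ we conclude that
$$
\dim K\geq\operatorname{rank}\Gamma=N(N-1)-\dim\ker\Gamma>n^2-n^{2-1/300},
$$
contrary to the hypothesis.
\end{proof}

We finally explain why Theorem \ref{thm:A} has no analogue for Uhlhorn's angle $\frac{\pi}{2}$. Let $H=\ell^2$ and $\mathcal C=\{[(1,t,t^2,\dots)]\colon0\leq t\leq\frac12\}$. No two lines of $\mathcal C$ are orthogonal, and by analyticity every line is orthogonal to only finitely many of them. Map $\mathcal C$ onto $P(H)$. Split $P(H)\setminus\mathcal C$ into countably many sets $B_j$ of diameter less than $\frac{\pi}{2}$, and write $H$ as an orthogonal sum of infinite-dimensional spaces $H_j$. Send each $[x]\in B_j$ to a line of $H_j$ that is orthogonal to the images of those lines of $\mathcal C$ which are orthogonal to $[x]$. The resulting map is surjective and preserves orthogonality, but it is not injective.

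Three questions remain open here: whether Theorem \ref{thm:B} holds for all $\dim K<n^2$ when $n$ is large, what the least admissible $M$ in Theorem \ref{thm:A} is when $\cos\alpha\leq\frac13$, and how small $\dim H$ may be in the two theorems.

\end{document}
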